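\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sB}{\mathcal B}
\newcommand{\sC}{\mathcal C}
\newcommand{\sO}{\mathcal O}
\newcommand{\tG}{\widetilde G}
\newcommand{\tY}{\widetilde Y}
\newcommand{\I}{\mathrm I}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

\title[Numerically trivial groups of order 4]{The geography of regular surfaces of general type with a numerically trivial group of order $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

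\begin{document}

\begin{abstract}
Let $S$ be a minimal regular surface of general type with $\chi(\sO_S)\geq 22$, carrying a group of four automorphisms that acts trivially on $H^*(S,\QQ)$. We prove that $(\chi(\sO_S),K_S^2)$ lies on one of thirteen lines, six of slope $8$ and seven of slope $7$, and that each line contains infinitely many such pairs. The surface is isogenous to a product exactly when $K_S^2=8\chi(\sO_S)$, and exactly when $K_S$ is ample. This extends a theorem of Cai and Liu, who assumed that $K_S$ is ample and $\chi(\sO_S)\geq 56$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a smooth complex projective surface $S$, let $\Aut_\QQ(S)$ be the group of \emph{numerically trivial} automorphisms, those inducing the identity on $H^*(S,\QQ)$. For minimal surfaces of general type the following is known.
\begin{itemize}[leftmargin=*]
\item Cai \cite{Cai04} proved that $|\Aut_\QQ(S)|\leq 4$ if $\chi(\sO_S)\geq 189$. For $\chi(\sO_S)=1$ the order can reach $192$ \cite{CF26}.
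\item If $S$ is irregular and $|\Aut_\QQ(S)|=4$, then $q(S)=1$ and $S$ is isogenous to a product \cite{CLZ13,CL18}.
\item If $S$ is regular, $|\Aut_\QQ(S)|=4$, $\chi(\sO_S)\geq 56$ and $K_S$ is ample, then $\Aut_\QQ(S)\cong(\ZZ/2\ZZ)^2$ and $S$ is isogenous to a product of unmixed type. This is the main theorem of Cai and Liu \cite{CL24}.
\end{itemize}
Here we drop the ampleness hypothesis, lower the bound from $56$ to $22$, and determine what occurs.

\begin{thm}\label{main}
Let $S$ be a minimal surface of general type with $q(S)=0$ and $\chi:=\chi(\sO_S)\geq 22$, and let $G\subset\Aut_\QQ(S)$ be a subgroup of order $4$. Then $G$ preserves every fiber of a fibration $f\colon S\to\PP^1$ of genus $3$ or $5$, and exactly one of the following holds.
\begin{enumerate}[label=\rm(\roman*),leftmargin=*]
\item $G\cong(\ZZ/2\ZZ)^2$, $S$ is isogenous to a product of unmixed type, and $K_S^2=8\chi$.
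\item $G\cong(\ZZ/2\ZZ)^2$, $f$ is not isotrivial, and $8\chi-K_S^2\in\{2,4,6\}$.
\item $G\cong\ZZ/4\ZZ$, $f$ is hyperelliptic of genus $3$, and $8\chi-K_S^2\in\{4,10\}$.
\item $G\cong\ZZ/4\ZZ$, $f$ is nonhyperelliptic of genus $3$, and
\[7\chi-K_S^2\in\{0,1,2,6,7,8,11\}.\]
\end{enumerate}
In cases {\rm(ii)--(iv)}, $S$ contains a $(-2)$-curve. Each of the thirteen values of $K_S^2$ is attained by surfaces with $\Aut_\QQ(S)=G$ and arbitrarily large $\chi$.
\end{thm}

\begin{cor}
For $S$ as in Theorem~\ref{main}, the following are equivalent: $K_S$ is ample; $K_S^2=8\chi$; $S$ is isogenous to a product of unmixed type. They imply $G\cong(\ZZ/2\ZZ)^2$.
\end{cor}

Cai and Liu conjectured that only case (i) occurs for large $\chi$ \cite[Conjecture~1.2]{CL24}. Theorem~\ref{main} shows that this is false, and gives the complete list of lines on which the exceptions lie. We do not know whether the bound $22$ is optimal.

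As in \cite{Cai04,CL18,CL24}, the fibration comes from the canonical map. In \cite{CL24} ampleness leaves finitely many types of singular fibers, which are then counted. Without it there are infinitely many types, and we use a different global constraint. Each nontrivial eigenspace of $G$ in the cohomology of the fibers is a local system of rank $2$ with vanishing cohomology. For $G\cong(\ZZ/2\ZZ)^2$ these local systems come from extremal rational elliptic surfaces in the sense of \cite{MP86}. For $G\cong\ZZ/4\ZZ$ the constraint forces two cross-ratios to have very few zeros and poles, and the Riemann--Hurwitz formula does the rest.

Section~\ref{sec:tools} collects general facts. Sections~\ref{sec:klein} and~\ref{sec:cyclic} treat fibrations with an action of $(\ZZ/2\ZZ)^2$ and of $\ZZ/4\ZZ$. Section~\ref{sec:main} constructs the fibration, and Section~\ref{sec:ex} realizes all the values.

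\medskip
\noindent{\bf Notation and Conventions.}
We work over $\CC$ and write $\chi=\chi(\sO_S)$. All fibrations have base $B=\PP^1$, with function field $\CC(t)$. We write $F$ for the general or generic fiber and $F_b$ for the fiber over $b$. A curve is \emph{fixed} by an automorphism if it is fixed pointwise, and \emph{invariant} if it is mapped to itself. Numerically trivial automorphisms leave every curve of negative self-intersection invariant. The topological Euler number is denoted by $e(\cdot)$.

\section{Fixed loci and quotients}\label{sec:tools}

\subsection{Fixed point formulas}
We use the following consequences of the Lefschetz and equivariant signature formulas.

\begin{lem}[{\cite[Section~2]{CL24}}]\label{lef}
Let $S$ be a smooth projective surface.
\begin{enumerate}[label=\rm(\roman*),leftmargin=*]
\item If $D$ is the fixed curve of a numerically trivial involution, then $K_S^2=8\chi+D^2$.
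\item If $\sigma\in\Aut_\QQ(S)$ has order $4$ and $k_a$ isolated fixed points of type $\frac14(1,a)$, then
\[
e(S)-2\chi=k_1+\tfrac12k_2-\tfrac12\textstyle\sum_C(K_SC+3C^2),
\]
where $C$ runs over the $\sigma$-fixed curves.
\end{enumerate}
\end{lem}

\begin{lem}\label{quot}
Let $S$ be minimal of general type with $p_g>0$, and let $\alpha\in\Aut_\QQ(S)$ be an involution. Let $\tY$ be the minimal resolution of $S/\alpha$, $\eta\colon\tY\to Y$ its minimal model, and $\sB\subset Y$ the branch curve of $S\dashrightarrow Y$. Then $\eta$ is the canonical resolution of $\sB$. If $m_i\geq2$ are the multiplicities of the successive branch curves at the points blown up, then
\[
K_Y^2+K_Y\sB+\textstyle\sum_i\bigl(2\lfloor m_i/2\rfloor-1\bigr)=4\chi .
\]
In particular, $K_Y^2\leq K_Y^2+K_Y\sB\leq4\chi$.
\end{lem}

\begin{proof}
The branch curve on $\tY$ is the smooth curve $\tilde\sB=\sB_0+N$, where $\sB_0$ is the image of the fixed curve $D$ and $N$ is the sum of the $(-2)$-curves over the nodes. By Lemma~\ref{lef},
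\[K_{\tY}(K_{\tY}+\tilde\sB)=\tfrac12(K_S-D)(K_S+D)=4\chi.\]
Let $\mathcal E_i$ be the total transform of the $i$-th exceptional curve, so $\mathcal E_i\tilde\sB=2\lfloor m_i/2\rfloor$. Since $2K_{\tY}+\sB_0$ is nef, $\mathcal E_i\sB_0\geq2$. Also $\mathcal E_iN\geq-1$, so $m_i\geq2$. Now substitute $K_{\tY}=\eta^*K_Y+\sum\mathcal E_i$.
\end{proof}

\subsection{Fibred surfaces}

\begin{lem}\label{adj}
Let $Y\to B$ be a fibration on a smooth surface with $K_Y\sim aF+Z$, $Z\geq0$. If an irreducible horizontal curve $C$ has multiplicity $m\geq0$ in $Z$, then
\[K_YC\geq\Bigl(\frac{a+2}{m+1}-2\Bigr)FC.\]
\end{lem}

\begin{proof}
Combine $K_YC\geq aFC+mC^2$ with $C^2\geq-2FC-K_YC$.
\end{proof}

Let a finite abelian group $G$ preserve each fiber of $f\colon S\to B$. Over the locus of smooth fibers, $R^1f_*\CC$ splits into local systems $V_\psi$ indexed by the characters of $G$. For a local system $V$, let $c_b(V)$ be the codimension of the invariants of the local monodromy at $b$. For the cohomology of a curve of genus one, $c_b$ is $0$, $1$ or $2$ according as the Jacobian has good, multiplicative or additive reduction.

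\begin{lem}\label{crit}
Suppose that $q(S)=0$, that is, no $V_\psi$ has a nonzero global section. Then $G$ is numerically trivial if and only if every vertical curve is $G$-invariant and
\[\textstyle\sum_bc_b(V_\psi)=2\rk V_\psi\qquad\text{for all }\psi\neq1.\]
In that case $2p_g(S)\leq\sum_bc_b(V_1)-2\rk V_1$.
\end{lem}

\begin{proof}
By the local invariant cycle theorem, $R^1f_*\CC=\bigoplus j_*V_\psi$, where $j$ is the inclusion of the smooth locus. The only cohomology of $j_*V_\psi$ is $H^1$, of dimension $\sum_bc_b(V_\psi)-2\rk V_\psi$. By the Leray spectral sequence, the rest of $H^2(S,\CC)$ is accounted for by an ample class and the vertical curves.
\end{proof}

\section{Fibrations of genus 3 and 5 with $(\ZZ/2\ZZ)^2$-action}\label{sec:klein}

\begin{nota}\label{nota:klein}
Let $f\colon S\to B$ be relatively minimal of genus $g\in\{3,5\}$, with $q(S)=0$ and $\chi\geq10$. Let $G=\{0,\sigma_1,\sigma_2,\sigma_3\}\cong(\ZZ/2\ZZ)^2$ be numerically trivial and preserve each fiber, with $g(F/G)=(g-1)/2$.

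By \cite[Lemma~3.1 and Proposition~4.1]{CL24}, $G$ lies in a fiber-preserving group $\tG\cong(\ZZ/2\ZZ)^3$ with $F/\tG\cong\PP^1$. For $g=3$, $\tG$ is generated by $G$ and the hyperelliptic involution $\tau$. The \emph{label} of a branch point of $F\to F/\tG$ is the generator of its inertia group. For $g=3$ there are five branch points, four of them with labels outside $G$. After renumbering the labels are
\[\tau,\quad\tau,\quad\sigma_1,\quad\rho_2:=\tau+\sigma_2,\quad\rho_3:=\tau+\sigma_3,\]
and we put $\iota=\tau+\sigma_1$.
\end{nota}

\begin{lem}
If $g=5$, there is $\iota\in\tG\setminus G$ such that the six labels are $e_1,e_1,e_2,e_2,e_3,e_3$, where $e_k=\iota+\sigma_k$.
\end{lem}

\begin{proof}
The labels lie in $\tG\setminus G$, generate $\tG$ and have sum zero. So the four elements of $\tG\setminus G$ occur with multiplicities $(2,2,2,0)$ or $(3,1,1,1)$. In the second case, $F$ is the fiber product of three curves $E_k\colon y_k^2=h\ell_k$, with $h$ a binary cubic form and $\ell_k$ linear, and $F/G$ is $y^2=h\ell_1\ell_2\ell_3$. We claim that $c_b(V_1)\leq2\sum_kc_b(E_k)$ for every $b$.

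As $c_b(V_1)\leq4$, we may assume that $E_2,E_3$ have good reduction and $E_1$ is not additive. In suitable local coordinates all four forms are then primitive, and $h\ell_2$, $h\ell_3$ have distinct roots over $b$. The curves lying over this special fiber have positive genus, so they appear on $S$ and are $G$-invariant. Hence no $\ell_i\ell_j$ with $i\neq j$ reduces to a square. So $F/G$ has good reduction if $E_1$ does, and otherwise its reduction has an elliptic component. This proves the claim.

Lemma~\ref{crit} now gives $2p_g\leq24-8$, contradicting $\chi\geq10$.
\end{proof}

The nonzero $V_\psi$ with $\psi\neq1$ are the cohomologies of the genus one curves
\[E_k:=F/\langle\iota,\sigma_k\rangle,\]
where $k=2,3$ if $g=3$ and $k=1,2,3$ if $g=5$. By Lemma~\ref{crit}, the Jacobian elliptic surface of $E_k$ has $p_g=q=0$. Thus
\begin{equation}\label{extremal}
\text{its Euler number is $12$, and }\textstyle\sum_bc_b(E_k)=4 .
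\end{equation}
By the fibers of $E_k$ we mean those of this surface.

\subsection{The singular fibers}
The surface $S/\tG$ has only nodes. Let $P\to B$ be its minimal resolution, a $\PP^1$-fibration, and call the exceptional curves \emph{nodal}. Label each curve $\Gamma\subset P$ by the generator $\lambda(\Gamma)$ of its inertia group. A non-nodal curve is \emph{branched} or \emph{unbranched} according as its label is nonzero or zero. Let $R$ be the sum of the branched curves. The \emph{monodromy} at $x\in\Gamma$ is $\sum_{\Gamma'\neq\Gamma}(\Gamma\Gamma')_x\lambda(\Gamma')$. We have:
\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item $R$ avoids the nodal curves and has only nodes, whose two branches have distinct labels.
\item $\sum_{\Gamma'}(\Gamma\Gamma')\lambda(\Gamma')=0$ for every curve $\Gamma$, on $P$ or on a blow-down of $P$.
\item For a non-nodal vertical curve $\Gamma$, the group generated by $\lambda(\Gamma)$ and the monodromies contains $G$.
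\item $L:=2K_P+R$ is relatively nef, of degree $(g-1)/2$ on the fibers.
\end{enumerate}
Indeed, (P1) expresses the smoothness of $S$, and (P2) holds for any $\tG$-cover. The group in (P3) is the stabilizer of a curve over $\Gamma$, and $L$ corresponds to $2K_S$.

Suppose that two horizontal branches with labels $h\neq h'$ cross a branched vertical curve $\Gamma$ transversally at one point, and have contact of order $m$ there. The $m$ blow-ups which separate them produce a \emph{tail} of kind $(h,h')$ and length $m$. Its curves have labels $\lambda(\Gamma)+j(h+h')$, $1\leq j\leq m$. On a tail, (P1) and (P3) amount to
\begin{equation}\label{tail}
\lambda(\Gamma)\notin\langle h,h'\rangle,\qquad\text{and}\quad\lambda(\Gamma),\,h+h'\in G\ \text{ if }m\geq2 .
\end{equation}

The next result replaces the lists obtained in \cite[Sections~3 and~4]{CL24} for ample $K_S$. When $g=5$ we write $\{i,j,k\}=\{1,2,3\}$.

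\begin{prop}\label{fibers}
Each fiber $P_b$ is one of the following, where {\rm(c)--(f)} require $g=5$.
\begin{itemize}
\item[\rm(a)] An irreducible unbranched curve.
\item[\rm(b)] A branched curve, possibly with tails, whose label is not that of a horizontal curve.
\item[\rm(c)] Two $(-1)$-curves with labels $0$ and $\iota$, each meeting horizontal branches $e_1,e_2,e_3$ at distinct points.
\item[\rm(d)] Two unbranched $(-1)$-curves joined by a nodal curve, each meeting horizontal branches $e_1,e_2,e_3$ at distinct points.
\item[\rm(e$_k$)] $N+2\Gamma+N'$, with $\Gamma$ unbranched and $N,N'$ nodal with labels $\sigma_k,e_k$.
\item[\rm(f$_k$)] Two adjacent curves with labels $\iota$ and $\sigma_k$, possibly with tails, carrying the horizontal branches $e_i,e_i,e_k$ and $e_j,e_j,e_k$ respectively.
\end{itemize}
\end{prop}

\begin{proof}
We may assume that $P_b$ is reducible. Recall that a $(-1)$-curve in $P_b$ has at most two neighbors, and that its multiplicity is the sum of theirs. Call a component $\Gamma$ \emph{principal} if $L\Gamma>0$. With $n=-\Gamma^2$ we have $R\Gamma=L\Gamma+4-2n$. By (P2) and (P3):
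\begin{itemize}
\item[$(*)$] An unbranched component has at least three nonzero monodromies. If there are exactly three, they are $\sigma_1,\sigma_2,\sigma_3$.
\end{itemize}

\emph{Step 1: unbranched components are principal.} Let $\Gamma$ be unbranched with $L\Gamma=0$.

Suppose $n=1$, so $R\Gamma=2$. If $\Gamma$ met two nodal curves, the three curves would form the whole fiber, against (P4). By $(*)$, $\Gamma$ therefore meets one nodal curve and two branches of $R$ with labels in $G$. One of these must be vertical, and the other must be the section with label $\sigma_1$. But $\Gamma$ then has two neighbors, hence multiplicity at least $2$, and cannot meet a section.

Suppose $n=2$. Then $\Gamma$ meets exactly three nodal curves $N_1,N_2,N_3$, with labels in $G$. Contracting $(-1)$-curves disjoint from these four curves, we reach a fiber $N_1+N_2+2(\Gamma+N_3+\Gamma')$. The curve $\Gamma'$ is unbranched. It is principal, since otherwise the same argument would make it meet $N_1$ and $N_2$, the only components of multiplicity one. So $g=5$, and (P2) for $\Gamma'$ gives $\lambda(N_3)=e_1+e_2+e_3\notin G$, a contradiction.

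\emph{Step 2: chains.} Let $\Gamma$ be neither principal nor nodal. It is branched and meets $4-n$ other branches of $R$. By (P1)--(P3), either $n=1$, or $n=2$ and the two branches have the same label, which together with $\lambda(\Gamma)$ generates $G$. Such curves therefore form chains, each containing at most one $(-1)$-curve.

A chain $\Theta_1,\dots,\Theta_m$ meeting only one principal component has self-intersections $(-2,\dots,-2,-1)$. Indeed, if that component has multiplicity one, the chain contracts to a smooth point. If $g=5$, the chain contains an end of the tree $P_b$, which cannot be a $(-2)$-curve.

\emph{Step 3: one principal component $\Gamma$, of multiplicity one.} There is no nodal curve, as it would have multiplicity $\frac12$.

If $\Gamma$ is unbranched, $(*)$ forces $n=1$ and $g=5$. There is then one chain, and $m=1$ because $\Theta_1$ cannot have two branched vertical neighbors. Using (P1), (P2) and $(*)$ we get (c).

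Let $\Gamma$ be branched. A chain in which $\Theta_1$ meets $\Gamma$ is a tail. In any other chain, $\Theta_1$ meets the section $\sigma_1$ and $\Gamma$ meets $\Theta_m$. Then $\Theta_m$ has multiplicity $m$ and meets a horizontal branch, so $m=2$ and that branch has label $\tau$. Now (P2) gives $\lambda(\Gamma)\in\{\rho_2,\rho_3\}$. The section with this label cannot meet $\Gamma$, so it lies on a tail of kind $(\rho_2,\rho_3)$, contradicting \eqref{tail}. Hence all chains are tails, and we get (b).

\emph{Step 4: one principal component $\Gamma$, of multiplicity two.} Contracting the chains leaves $N+2\Gamma+N'$ with $N,N'$ nodal. So $\Gamma$ is unbranched and $\lambda(N)+\lambda(N')=\iota$. If there were a chain, then $R\Gamma\leq1$, against $(*)$. This is (e$_k$).

\emph{Step 5: two principal components $\Gamma_1,\Gamma_2$.} Both have multiplicity one, so a nodal curve must join them. If $\Gamma_1$ is unbranched, $(*)$ shows that it is a $(-1)$-curve whose only neighbor is nodal. The same then holds for $\Gamma_2$, and (P3) gives (d).

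Let both be branched. Chains meeting only one of them are tails. We contract these, which does not change $L\Gamma_1=L\Gamma_2=1$. Suppose that a chain joins $\Gamma_1$ to $\Gamma_2$.

If it consists of $(-2)$-curves, then (P2) for $\Gamma_1$ puts a sum of three horizontal labels in $G$, which is impossible. Otherwise its $(-1)$-curve $\Theta$ meets a horizontal curve, with label $e_k$ say. So $\Theta$ has multiplicity $2$ and the fiber is $\Gamma_1+2\Theta+\Gamma_2$. By (P2), each of $\Gamma_1,\Gamma_2$ carries the branches $e_i,e_j$, and $\lambda(\Theta)=e_i+e_j$ and $\lambda(\Gamma_1)+\lambda(\Gamma_2)=\iota$. Then one of $\lambda(\Gamma_1),\lambda(\Gamma_2)$ lies in $\langle e_i,e_j\rangle$, contradicting (P1) or \eqref{tail}.

So $\Gamma_1$ and $\Gamma_2$ are adjacent. Each carries three branches, whose labels add up to $\lambda(\Gamma_1)+\lambda(\Gamma_2)$. These are not $e_1,e_2,e_3$, since no two of $\iota,\sigma_1,\sigma_2,\sigma_3$ add up to $\iota$. Hence they are $e_i,e_i,e_k$ and $e_j,e_j,e_k$. By (P3), $\lambda(\Gamma_1)\notin\langle e_i,e_k\rangle$ and $\lambda(\Gamma_2)\notin\langle e_j,e_k\rangle$, which gives (f$_k$).
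\end{proof}

We read off the fibers of $E_k$ as follows. Contract $P_b$ onto a component $\Gamma$ of multiplicity one, and call a meeting of two horizontal branches a \emph{collision}. Suppose no three of the four branch points of $E_k$ collide. Then $E_k$ has a fiber $\I_{2m}$ if $\lambda(\Gamma)\in\langle\iota,\sigma_k\rangle$ and $\I_{2m}^*$ otherwise, where $m$ is the sum of the orders of the collisions among these four points.

\subsection{Genus 3}

\begin{thm}\label{g3}
Let $g=3$. Either $S$ is isogenous to a product of unmixed type, or $f$ is not isotrivial, $S$ contains a $(-2)$-curve, and $8\chi-K_S^2\in\{4,6\}$.
\end{thm}

\begin{proof}
All fibers are of type (a) or (b). Let $\lambda\in\{0,\iota,\sigma_2,\sigma_3\}$ be the label of the principal component, and write $\{j,k\}=\{2,3\}$. By (P3), the curve with label $\tau$ is nowhere tangent to a fiber, so it consists of two sections. Place them at $x=0,\infty$, the section $\sigma_1$ at $x=1$, and the section $\rho_k$ at $x=\phi_k\in\CC(t)$. Then $F$ is given by
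\begin{equation}\label{eq:g3}
y_1^2=\gamma_1x(x-\phi_2)(x-\phi_3),\qquad y_k^2=\gamma_kx(x-1)(x-\phi_k)\quad(k=2,3),
\end{equation}
with $\gamma_1,\gamma_2,\gamma_3\in\CC(t)$. The last two equations define the $E_k$, and $E_k$ is additive exactly where $\lambda=\sigma_j$.

A multiplicative fiber of $E_k$ is of type $\I_2$. Indeed, by \eqref{tail} a collision of order at least $2$ among its branch points forces $\lambda=\sigma_j$. Simultaneous collisions $(\tau,\sigma_1)$ and $(\tau,\rho_k)$ violate (P3) if $\lambda=0$, and otherwise also force $\lambda=\sigma_j$.

By \eqref{extremal}, $E_k$ has $2-\deg\phi_k$ additive fibers. If $\deg\phi_k=2$ there would be six fibers $\I_2$, against \eqref{extremal}. So $\deg\phi_k\leq1$, and in degree $1$ the singular fibers are $\I_2,\I_2,\I_2^*$.

If $\phi_2,\phi_3$ are constant, there are no collisions. Then $f$ is isotrivial and its singular fibers are multiples of smooth curves, so $S$ is isogenous to a product of unmixed type \cite{Ser96}. Assume from now on that they are not both constant.

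By (P3), a collision $(\sigma_1,\rho_k)$, which means $\phi_k=1$, requires $\lambda\in\{\iota,\sigma_k\}$. So there is a tail, hence a $(-2)$-curve, and the fiber $\I_2^*$ lies where $\phi_k\in\{0,\infty\}$. Similarly, a collision $(\rho_2,\rho_3)$ requires $\lambda\in\{\sigma_2,\sigma_3\}$. Let $\mu$ be the number of the latter.

If one $\phi_k$ is constant, then $\mu=1$. Otherwise $\phi_3$ is a M\"obius transform of $\phi_2$, and by the preceding paragraph the fixed points of this transformation lie in $\{0,\infty\}$. Then $\mu=1$ if it is parabolic and $\mu=0$ if not. In all cases every collision has order one.

Lemma~\ref{lef} for $\sigma_2$ and $\sigma_3$ gives $K_S^2-8\chi=\sum\Gamma^2$, summed over the curves of $P$ with label $\sigma_2$ or $\sigma_3$. For each nonconstant $\phi_k$, the tail of kind $(\sigma_1,\rho_k)$ and the tail producing the fiber $\I_2^*$ contribute $-1$ each. A tail of kind $(\rho_2,\rho_3)$ contributes $-2$, and other tails contribute nothing. Therefore
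\[8\chi-K_S^2=2(\deg\phi_2+\deg\phi_3+\mu)\in\{4,6\}.\qedhere\]
\end{proof}

\subsection{Genus 5}

\begin{thm}\label{g5}
Let $g=5$, and let $\nu$ be the number of curves $E_k$ with nonconstant $j$-invariant. Then $K_S^2=8\chi-2\nu$. If $\nu=0$, then $S$ is isogenous to a product of unmixed type. Otherwise $S$ contains a $(-2)$-curve.
\end{thm}

\begin{proof}
The curve $F$ is given by $u_i^2=Q_i$ for binary quadratic forms $Q_1,Q_2,Q_3$ over $\CC(t)$, and $E_k$ by $y^2=Q_iQ_j$. Let $(a_{ij})$ be their Gram matrix for the discriminant form. By (P3), no horizontal branch curve is tangent to a fiber of type (a). So $\ord_ba_{ii}$ is odd exactly at the fibers of type (e), for each $i$, and
\[\phi_k:=a_{ij}/\sqrt{a_{ii}a_{jj}}\]
lies in $\CC(t)$. The Jacobian of $E_k$ is a quadratic twist of $y^2=(x^2-1)(x-\phi_k)$. By \eqref{extremal} it has $2-\deg\phi_k$ additive fibers. The poles of $\phi_k$ are simple and lie exactly at the fibers (f$_k$).

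Additive reduction occurs only as follows.
\begin{itemize}[leftmargin=*]
\item In (b) with label $\sigma_k$, the curves $E_i$ and $E_j$ are additive.
\item In (f$_k$), the one of $E_i,E_j$ with three branch points on the curve labelled $\sigma_k$ is additive.
\item In (e), contract onto $N$. The roots of each $Q_i$ then have order $\frac12$, so $E_l$ is additive if and only if $\lambda(N)\in\langle\iota,\sigma_l\rangle$. In (e$_k$) this means $l=k$. The fiber is $\I_0^*$, since by (P3) the curves $e_i,e_j$ do not meet on $\Gamma$.
\end{itemize}

A fiber $\I_4$ occurs only in type (d). Indeed, a tail of length at least $2$ gives additive reduction by \eqref{tail}, and (P3) forbids two collisions of the same kind on a curve labelled $0$ or $\iota$.

Suppose $\deg\phi_k=2$. By \eqref{extremal} the fibers of $E_k$ are $\I_2,\I_2,\I_4,\I_4$, so type (d) occurs. There all three curves $E_l$ have a fiber $\I_4$. So all $\phi_l$ have degree $2$, and no additive fiber exists. This contradicts the presence of a fiber (f$_k$). Hence each $\phi_k$ is constant, or has degree $1$ with singular fibers $\I_2,\I_2,\I_2^*$.

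Lemma~\ref{lef} gives $3(K_S^2-8\chi)=2\sum\Gamma^2$, summed over the branched curves with label in $G$. Each of the $\nu$ fibers of type (f) contributes $-1$ before its tails are added. The tails on curves with label in $G$ have length one and correspond to the $\nu$ fibers $\I_2^*$. Each contributes $-2$ and yields a $(-2)$-curve, while other tails contribute nothing. So $K_S^2=8\chi-2\nu$. If $\nu=0$, we conclude as in Theorem~\ref{g3}.
\end{proof}

\section{Fibrations of genus 3 with $\ZZ/4\ZZ$-action}\label{sec:cyclic}

\begin{thm}\label{c4}
Let $S$ be a minimal regular surface of general type with $\chi\geq3$. Let $\sigma\in\Aut_\QQ(S)$ have order $4$ and preserve each fiber of a fibration $f\colon S\to B$ of genus $3$. Then $S$ contains a $(-2)$-curve. If $f$ is hyperelliptic, then $8\chi-K_S^2\in\{4,10\}$. Otherwise $7\chi-K_S^2\in\{0,1,2,6,7,8,11\}$.
\end{thm}

The first assertion is \cite[Theorem~5.1]{CL24}; we recover it along the way.

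\begin{nota}
As $p_g>0$, the curves $F/\sigma$ and $F/\sigma^2$ have genus one, and $\sigma$ has no fixed point on $F$. So there are $1$-forms $\omega_0,\omega_\pm$ on the generic fiber with eigenvalues $1,\pm\sqrt{-1}$. Put $x=\omega_+/\omega_-$, $w=dx/\omega_0$ and $z=\omega_0/\omega_-$. On $F/\sigma^2$ the function $x$ has degree $2$, and $z^2$ lies in the span of $1,x,x^2,w$. Comparing eigenvalues gives
\begin{equation}\label{eq:c4}
\begin{gathered}
w^2=ax^4+mx^2+a',\qquad z^2=\gamma(w-vx),\\
\sigma(x,w,z)=(-x,-w,\sqrt{-1}\,z),
\end{gathered}
\end{equation}
with coefficients in $\CC(t)$. We allow $v=\infty$, meaning $z^2=\gamma x$; this is exactly the hyperelliptic case. Set
\begin{gather*}
p=aa',\quad\Delta=m^2-4p,\quad W=(m-v^2)^2-4p,\quad\theta_\pm=m\pm2\sqrt p,\\
s=\frac{\theta_+}{\theta_-},\qquad s'=\frac{\theta_+-v^2}{\theta_--v^2},\qquad r=\frac s{s'},
\end{gather*}
with $W=s'=1$ if $v=\infty$. Note that $r=1$ identically only if $v=0$, and $s'=1$ identically only if $v=\infty$.

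The minimal model $T$ of $S/\sigma$ has Weierstrass equation $y^2=\xi(\xi^2+m\xi+p)$. Orders at a point $b$ are taken after rescaling $w$ so that this equation is minimal there. Hence
\begin{equation}\label{deg}
\textstyle\sum_b\ord_bp=\sum_b\ord_b\Delta=4\chi .
\end{equation}
Let $Y$ and $\sB$ be as in Lemma~\ref{quot} for $\alpha=\sigma^2$. The automorphism $\sigma$ induces on the elliptic surface $Y$ a translation $\bar\sigma$ of order $2$. Let $H$ be the horizontal part of $\sB$. It has degree $4$ over $B$, and its image $\bar H\subset T$ is the bisection defined by $\sqrt W$. Finally, let $V$ be the $\sqrt{-1}$-eigensystem and $c_b=c_b(V)$, so that $\sum_bc_b=4$.
\end{nota}

\subsection{The singular fibers}

\begin{lem}\label{Y}
Each fiber $Y_b$ is one of the following.
\begin{itemize}[leftmargin=*]
\item $\I_n$, with $(\ord p,\ord\Delta)=(n,0)$. All components are $\bar\sigma$-invariant, and the fixed points are the nodes.
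\item $\I_n^*$, with orders $(n+2,2)$. The four simple components are exchanged in pairs and are connected components of $\sB$. The double components are invariant and contain $n+2$ fixed points.
\item ${}_2\I_{2n}$, with orders $(0,n)$ and $\ord a$ odd. For $n=0$ the reduced fiber is a fixed curve $\Phi$. For $n>0$, $n$ fixed curves $\Phi$ alternate with $n$ invariant curves $\Psi$.
\end{itemize}
The curve $\sB$ contains the fixed curves and has odd multiplicity at the isolated fixed points. Its singularities are nodes or points of type $D_{2j}$, and all their branches are invariant.
\end{lem}

\begin{proof}
A non-invariant vertical curve of $\tY$ lies over a node of $S/\sigma^2$. Hence $\eta$ blows up only fixed points, and the non-invariant components of $Y_b$ are pairwise disjoint connected components of $\sB$.

Besides those listed, the possible orders are $(0,n)$ with $n>0$ and $\ord a$ even, $(2,n+2)$ with $n>0$, $(1,1)$ and $(3,3)$. They give $\I_{2n}$ with a half-turn, and $\I_{2n}^*$, $\mathrm{III}$, $\mathrm{III}^*$ with the diagram reversed. In each of them two non-invariant components meet, so they are excluded.

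If $\ord p=0$ and $\ord a$ is odd, then $Y$ is locally the twist of its Jacobian by $\bar\sigma$ along a ramified quadratic base change. So $\bar\sigma$ is induced by the Galois involution, which gives the stated action.

We have $\bar\sigma^*(z^2)=-z^2$, so at a fixed point $\sB$ has an anti-invariant local equation. This gives the assertions on fixed curves and multiplicities. Since $HY_b=4$, a singular point of $\sB$ is then a node on some $\Phi$, or a triple point with at least two tangents, that is, of type $D_j$. As $\sigma$ and $\sigma^2$ leave each exceptional curve over it invariant, $j$ is even and the three branches are invariant.
\end{proof}

Let $\beta_b$ be the number of blow-ups of $\eta$ over $b$. Let $k_b$ be the number of isolated fixed points of $\sigma^2$ on $F_b$; it equals the number of $(-2)$-curves in $Y_b$ that are connected components of $\sB$. For the three types in Lemma~\ref{Y}, put respectively
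\[\delta_b=\tfrac n2-k_b,\qquad\delta_b=\tfrac n2+4-k_b,\qquad\delta_b=n-k_b .\]
Call $b$ \emph{ordinary} if $c_b=0$ and \emph{special} otherwise.

\begin{lem}\label{special}
An ordinary fiber is $\I_n$ or $\I_n^*$ with $n$ even and $\beta_b=\delta_b=0$. A special fiber is one of the following.
\begin{enumerate}[label=\rm(S\arabic*),leftmargin=*]
\item $\I_n$, $n$ even, with $c_b=1$, $\ord r$ odd and $\beta_b=\delta_b=0$.
\item $\I_n$, $n$ odd, with $c_b=1$ and $r(b)=1$. Either $(\beta_b,\delta_b)=(0,\frac12)$, or $n\geq3$ and $(\beta_b,\delta_b)=(4,\frac32)$.
\item $\I_n$, $n>0$, with $c_b=2$.
\item ${}_2\I_{2n}$, $n$ odd, with $c_b=1$, $r(b)=1$ and $\beta_b=\delta_b=0$.
\item ${}_2\I_{2n}$ with $c_b=2$ and $\ord W$ even. Let $\kappa$ be the number of curves $\Psi$ in $\sB$, and $\kappa'$ the intersection number of the two local branches of $\bar H$. Then
\[\beta_b=2+2\kappa+4\kappa',\qquad\delta_b=\min(\kappa+1,n).\]
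If $\sqrt p$ is chosen with $\ord s=n$, then $0<\kappa<n$ if and only if $0<\ord s'<n$.
\end{enumerate}
\end{lem}

\begin{proof}
The Lefschetz formula on $F_b$ gives $e(F_b^{\sigma^2})-e(F_b^\sigma)=2(2-c_b)$. Vertical $\sigma^2$-fixed curves are rational or $\sigma$-fixed, so they do not contribute. Thus
\begin{equation}\label{cb}
2(2-c_b)=\#\{\text{non-invariant branches of $H$ and components of $Y_b$}\}.
\end{equation}
A non-invariant branch of $H$ passes through a smooth point of $\sB$. At an isolated fixed point not on $H$, exactly one local branch of $Y_b$ lies in $\sB$.

\emph{Type $\I_n^*$.} The two ends of the chain of double components are not in $\sB$. So $H$ passes through the two fixed points that are smooth on the reduced fiber, and this exhausts $HY_b=4$. Hence $c_b=0$, and every second curve of the chain lies in $\sB$. So $n$ is even and $k_b=4+n/2$.

\emph{Type $\I_n$.} Suppose $H$ avoids the nodes. Then every second component lies in $\sB$, so $n$ is even and $k_b=n/2$. If $H$ has four branches, the fiber is ordinary. If it has two, then $\ord W$ is odd, and so is $\ord r$; this is (S1).

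If $H$ passes through a node and $c_b\neq2$, it consists of a non-invariant pair and one smooth branch through that node. Membership in $\sB$ changes at every other node of the cycle and not at this one, so $n$ is odd. The two components through this node are both outside $\sB$, or both inside and form a point $D_4$ with $H$. This gives the two values in (S2). As $\ord W$ is even and $\ord p$ is odd, $s'(b)=s(b)=1$.

\emph{Type ${}_2\I_{2n}$.} For $n>0$ take $\ord\theta_+=n$. With $u=w/x$, the surface $T$ is locally the minimal resolution of
\[y^2=(u^2-\theta_+)(u^2-\theta_-),\]
and $\bar H=\{u=v\}$. The curves $\Phi$ map to the components of $T_b$, and the curves $\Psi$ to its nodes.

Suppose $H$ has a non-invariant pair of branches. They exhaust $H$ and meet one curve $\Psi$, which is not in $\sB$. Since each $\sB\Phi$ is even, no $\Psi$ is in $\sB$, and $k_b=n$. The curve $\bar H$ passes through a node of $T_b$, which happens only if $n$ is odd and $2\ord v>n$. Hence $r(b)=1$, and we get (S4).

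Otherwise $H$ consists of two smooth invariant branches, each transversal to a curve $\Phi$. As each $\sB\Phi$ is even, the curves $\Psi$ in $\sB$ form an arc joining these two curves $\Phi$. Each such $\Psi$ gives two nodes. The branches of $H$ give two more nodes if $\kappa'=0$, and a point $D_{4\kappa'+2}$ otherwise. This yields $\beta_b$ and $\delta_b$. Finally, $0<\kappa<n$ means that the branches of $\bar H$ meet distinct components. This is equivalent to $0<2\ord v<n$, and so to $0<\ord s'<n$.
\end{proof}

\begin{lem}\label{prym}
\begin{enumerate}[label=\rm(\roman*),leftmargin=*]
\item Let $v=0$, and normalize $\gamma=1$. Then $V\oplus\bar V$ is the cohomology of the two curves $y^2=x^3-a\Delta x$ and $y^2=x^3-a'\Delta x$.
\item At an ordinary point $r$ is a unit, and $\ord(r-1)$ is even if $v\neq0$.
\item If $v\neq\infty$, an ordinary fiber is of type $\I_n^*$ if and only if $\ord(s'-1)$ is odd.
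\end{enumerate}
\end{lem}

\begin{proof}
(i) These are the Jacobians of the quotients of $z^4=ax^4+mx^2+a'$ by $(x,z)\mapsto(-x,\pm z)$.

(ii) Over $\overline{\CC(t)}$ we may take $a=a'=\sqrt p$. The involution $(x,w,z)\mapsto(1/x,w/x^2,z/x)$ conjugates $\sigma$ to $\sigma^{-1}$ and changes the sign of $\omega_0$. So the cohomology of the quotient $E$ is isomorphic to $V$, compatibly with the Hodge filtration. With $X=x+1/x$, the curve $E$ is the double cover of the conic $u^2=\sqrt p\,X^2+\theta_-$ branched along the lines $u=v$ and $X=-2$. Let $(a_{ij})$ be the Gram matrix of these lines for the dual conic. One finds $J:=a_{12}^2/(a_{11}a_{22})=(r-1)/r$, whence
\[j(E)-1728=64\,\frac{J(J-9)^2}{(J-1)^2}=64\,\frac{(r-1)(8r+1)^2}{r}.\]
If $c_b=0$, the period of $E$ is single-valued near $b$ and extends over $b$. So $j(E)-1728$ is regular and of even order, or identically zero.

(iii) For $v\neq0$, use (ii) and the identity $r-1=(v^2/\theta_-)(1/s'-1)$, where $\ord\theta_-$ is $0$ for $\I_n$ and $1$ for $\I_n^*$. For $v=0$ we have $\ord(s'-1)=n/2$, and (i) gives $4\mid\ord p$.
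\end{proof}

\subsection{Proof of Theorem~\ref{c4}}
Let $\nu$ be the number of fibers $\I_n^*$, let $l$ be the number of multiple fibers ${}_2\I_{2n}$, and let $N$ be the sum of their indices $n$. Put $\beta=\sum\beta_b$ and $\delta=\sum\delta_b$. We have $K_Y\equiv(\chi-2+l/2)Y_b$. So Lemma~\ref{quot} and \eqref{deg} give
\[\beta=8-2l,\qquad4\chi=2\nu+N,\]
and the indices $n$ of the non-multiple fibers also add up to $N$. From $e(S)=e(S/\sigma^2)=12\chi+\beta-\sum k_b$ we obtain
\begin{equation}\label{K2}
8\chi-K_S^2=\frac N2+\delta+\beta,\qquad7\chi-K_S^2=\frac{N-2\nu}4+\delta+\beta .
\end{equation}

The zeros and poles of $s$ lie exactly over the fibers ${}_2\I_{2n}$ with $n>0$, and have order $n$. Those of $r$ lie over fibers (S1), (S3) or (S5). We compute $\nu$ by Lemma~\ref{prym}(iii). We use the Riemann--Hurwitz formula in this form: a function on $\PP^1$ with $d\geq2$ distinct zeros and poles has total ramification $d-2$ elsewhere.

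\medskip
\noindent{\bf Case 1: $N=0$.} Here $p$ is a square and $s$ is constant. The special fibers are (S1) or (S5), and $\beta=8-2l$ forces $l\geq1$. So there are at most three special points.

If $v\neq\infty$, then Lemma~\ref{prym} and Riemann--Hurwitz give $2\chi=\nu\leq\deg r\leq2$, which is excluded. So $v=\infty$. Then $\bar H$ consists of the disjoint sections $\xi=0,\infty$, so $\kappa'=0$ and $\beta=2l$. Hence $l=2$ and $K_S^2=8\chi-4$.

\medskip
\noindent{\bf Case 2: $N>0$, $p$ is a square, $r$ is constant.} There are at least two multiple fibers with $n>0$, and there is no fiber (S1) or (S2).

Suppose there are two fibers (S5). Then $\beta=4$, so both have $\kappa=\kappa'=0$, and $\delta=2$. In a suitable coordinate $s'=t^n$. So $N=2n=2\nu$ and $K_S^2=7\chi-6$.

Otherwise (S4) occurs, so $r=1$ and $v=0$. By Lemma~\ref{prym}(i), $\ord(a\Delta)$ is even wherever $c_b\leq1$. It is odd at (S5), because $W=\Delta$. It is also odd at (S3), for if $\ord a$ were even there, $H$ would consist of four non-invariant local sections. So the number of points with $c_b=2$ is even, hence zero. There are thus four fibers (S4), and $\beta=\delta=0$. We have $N=2\deg s$, and Riemann--Hurwitz gives $\deg s-\nu\in\{0,2,4\}$. So $7\chi-K_S^2\in\{0,1,2\}$.

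\medskip
\noindent{\bf Case 3: $N>0$, $p$ is a square, $r$ is not constant.} Each of $r$ and $s$ has a zero and a pole. So the special fibers are
\[\text{(S5), (S5);}\qquad\text{or (S4), (S4), (S1), (S1);}\qquad\text{or (S5), (S4), (S1).}\]
In each case $r$ is a power of a coordinate, so the roots of $r=1$ are simple and therefore special. This excludes the first possibility. The second contradicts $\beta=8-2l$.

In the third, $\deg r=1$ and $\beta=4$, so $\kappa=1$. Both multiple fibers have the same odd index $n$. Since $\nu\leq n+1$ and $\chi\geq3$, we have $n\geq3$. Thus $\delta=2$, and $\ord s'=n-1$ at (S5). So $s'$ has degree $n$ and three distinct zeros and poles. Hence $\nu\in\{n,n-2\}$ and $7\chi-K_S^2\in\{6,7\}$.

\medskip
\noindent{\bf Case 4: $p$ is not a square.} The double cover $B'\to B$ given by $\sqrt p$ is branched at the fibers $\I_n$ with $n$ odd. These are special, and $N>0$, so there are exactly two and $B'\cong\PP^1$. On $B'$ the function $s$ has degree $N$, and $s-1$ vanishes to order $n$ over such a fiber $\I_n$.

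If $l=2$, the special fibers are (S4), (S4), (S2), (S2). So $r=1$ and $s'=s$. From $\beta=4$ we get $\delta=2$, and one fiber (S2) has $n\geq3$. This uses all the ramification of $s$ outside its four zeros and poles. Hence $N=2\nu+4$ and $K_S^2=7\chi-7$.

Let $l=1$. Choose a coordinate $\epsilon$ on $B'$ with zero and pole over the multiple fiber and value $\pm1$ at the ramification points. Then $s=\epsilon^N$, so $N$ is even. Thus the special fibers are one (S5) and two (S2) with $n=1$, and $\beta=6$ gives $\kappa+2\kappa'=2$. Moreover $r=\epsilon^j$ with $j$ even, and $|j|\leq2$ because simple roots of $r=1$ are special.

If $v=\infty$, then $N=j=2$ and $\kappa'=0$. So $\delta=3$ and $K_S^2=8\chi-10$.

Otherwise $s'=\epsilon^{N-j}$ gives $2\nu=N-j-2$ and $4\chi=2N-j-2$. So $j=\pm2$ and $N\geq6$. Now apply the last assertion of (S5). If $j=2$, then $\kappa=2$, $\delta=4$ and $K_S^2=7\chi-11$. If $j=-2$, then $\kappa=0$, $\delta=2$ and $K_S^2=7\chi-8$.

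\medskip
In all cases of slope $7$ the function $s'$ is nonconstant, so $f$ is nonhyperelliptic. If $\beta>0$, a singular point of $\sB$ gives a $(-2)$-curve on $S$. If $\beta=0$, there are four fibers (S4) and $\deg s\geq\chi\geq3$, so one of them has $n\geq3$. A curve $\Psi$ disjoint from $H$ then gives a $(-2)$-curve. \qed

\section{Regular surfaces of general type with a numerically trivial group of order 4}\label{sec:main}

Let $S$ and $G$ be as in Theorem~\ref{main}. The canonical map of $S$ factors through $S/G$. We distinguish two cases according to the dimension of its image $\Sigma\subset\PP^{\chi-2}$.

\subsection{The case $\dim\Sigma=1$}

\begin{prop}\label{pencil}
If $\Sigma$ is a curve, then $G$ preserves each fiber of a fibration $f\colon S\to B$ of genus $3$, and $g(F/G)=1$.
\end{prop}

\begin{proof}
As $q=0$, the moving part of $|K_S|$ is $|(\chi-2)F|$ for a rational pencil $|F|$, whose members are $G$-invariant. From $(\chi-2)^2F^2\leq K_S^2\leq9\chi$ we get $F^2=0$.

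Take an involution $\alpha\in G$, with $Y$ and $\sB$ as in Lemma~\ref{quot}. In the same way $K_Y\sim(\chi-2)F_Y+Z$ with $F_Y^2=0$. Let $h=g(F_Y)\geq1$, and write $Z|_{F_Y}=\sum m_xx$. By Lemmas~\ref{quot} and~\ref{adj},
\[4\chi\geq K_Y^2\geq(\chi-4)(2h-2)+\chi\sum_x\frac{m_x}{m_x+1}.\]
If $h\geq3$, the last sum is at least $\frac45$, which gives $\chi\leq20$.

If $h=2$, then $K_Y^2\geq4p_g-6=4\chi-10$, by Xiao's inequality for canonical maps composed with a pencil of genus $2$ \cite{X85}. So $K_Y\sB\leq10$. If $\sB$ had a horizontal component, Lemma~\ref{adj} would give $K_Y\sB\geq2(\chi/3-2)>10$. Hence $\sB$ is vertical and $g(F)=3$.

If $h=1$, then $4\chi\geq K_Y\sB\geq(\chi-2)(2g(F)-2)$, so $g(F)\leq3$.

Finally $g(F/G)\geq1$, and an abelian cover of curves cannot have exactly one branch point. So $g(F)=3$ and $g(F/G)=1$.
\end{proof}

\subsection{The case $\dim\Sigma=2$}

\begin{prop}\label{finite}
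If $\Sigma$ is a surface, then $G$ preserves each fiber of a fibration $f\colon S\to B$ of genus $5$, and $g(F/G)=2$. Moreover $\deg\Sigma=\chi-3$, the canonical map has degree $8$, and the fixed part of $|K_S|$ is vertical.
\end{prop}

\begin{proof}
Let $T$ be the minimal model of $S/G$. Lemma~\ref{quot} gives $K_T^2\leq2\chi$. The map $T\dashrightarrow\Sigma$ is not birational, by Castelnuovo's inequality $K^2\geq3p_g-7$. Since $\deg\Sigma\geq\chi-3$, it has degree $2$. So $\deg\Sigma\leq\chi$ and $K_T^2\geq2\chi-6$. A nondegenerate surface of degree less than $2n-2$ in $\PP^n$ is ruled \cite[Lemme~1.4]{Be79}, so $\Sigma$ is rational.

Let $\pi$ be the geometric genus of a general hyperplane section. Clifford's theorem and Riemann--Roch give $\deg\Sigma=\chi-3+\pi$, so $\pi\leq3$. On a rational surface, a smooth curve of genus $\pi\geq1$ has self-intersection at most $4\pi+5$ \cite{Har69}, which would give $\chi\leq17$. So $\pi=0$, and $\Sigma$ is a rational normal scroll of type $(a,b)$ with $a+b=\chi-3$ and $a\leq b$. In particular $b\geq10$.

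The ruling pulls back to a pencil on $S$ with irreducible general member. Indeed, if it were composed with a pencil $|F'|$, then $K_S-F'$ would be effective, so the function defining $|F'|$ would lie in $\CC(\Sigma)$.

On $T$, and on each $Y$ as in Lemma~\ref{quot}, the pencil has no base point, because $b^2>4\chi$. From $bK_TF_T\leq K_T^2$ we get $g(F_T)\leq3$. For genus $3$ the slope inequality \cite{X87} gives $K_T^2\geq\frac83(\chi-4)>2\chi$. So $g(F_T)=2$, and the fixed part of $|K_T|$ is vertical. Hence
\[K_T\sim bF_T+C_0+(\text{a vertical effective divisor}),\]
where $C_0$ lies over the directrix, $C_0F_T=2$ and $K_TC_0\geq2a$.

Suppose that $S\dashrightarrow T$ has a horizontal branch curve. If one of these is not contained in $C_0$, call it $\Gamma$; then $K_T\Gamma\geq b$. Otherwise there are exactly two branch points on $F_T$, with the same inertia group, and we put $\Gamma=C_0$. This curve is then reduced, so $K_T\Gamma\geq b-2$ by Lemma~\ref{adj}, and $3K_T\Gamma\geq2(b-2)+2a=2\chi-10$. In both cases $K_T\Gamma\geq10$.

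Let $\alpha$ be the involution in the inertia group of $\Gamma$, and let $\Gamma'\leq\sB$ be the horizontal curve over $\Gamma$ in $Y$. Write $K_Y=\Lambda+R$, where $\Lambda$ is the pull-back of $K_T$ and $R\geq0$ is the ramification divisor. Then $\Lambda$ is nef and $\Lambda^2\geq4\chi-12$, so Lemma~\ref{quot} yields
\[\Lambda R+K_YR+K_Y\Gamma'\leq12 .\]
If the inertia group is $\langle\alpha\rangle$, then $K_Y\Gamma'\geq\Lambda\Gamma'\geq20$. Otherwise $\Gamma'$ appears in $R$ with multiplicity one and $\Lambda\Gamma'\geq10$. Then $K_Y\Gamma'\geq10+\Gamma'^2$ and $(K_Y+\Gamma')\Gamma'\geq-4$, so $K_Y\Gamma'\geq3$ and the left side is at least $16$. Both cases are impossible.

Thus there is no horizontal branch curve. The exceptional curves over the singular points of $S/G$ are branch curves, hence vertical. So the pencil on $S$ is a fibration, and $F\to F_T$ is \'etale of degree $4$. The moving part of $|K_S|$ has degree $8=K_SF$ on $F$, so the fixed part is vertical.
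\end{proof}

The next statement is proved in \cite{CL24} for ample $K_S$, by bounding the number of fixed points in the base locus. Chains of $(-2)$-curves can carry many such points, and we control them by Miyaoka's inequality.

\begin{prop}\label{noncyclic}
If $\Sigma$ is a surface, then $G$ is not cyclic.
\end{prop}

\begin{proof}
Suppose $G=\langle\sigma\rangle$. Write $K=K_S$ and $|K|=|M|+Z$ with $Z=\sum m_CC$, and let $r_x$ be the multiplicity of $|M|$ at $x$. Let $D$ be the fixed curve of $\sigma^2$. All $2$-forms are $\sigma$-invariant. Hence $D\leq Z$, a $\sigma$-fixed curve has $m_C\geq3$, and $r_x+\operatorname{mult}_xZ\geq2$ at a point of type $\frac14(1,1)$.

From $M^2\geq8(\chi-3)+\sum r_x^2$ and $K^2=8\chi+D^2$ we get
\begin{equation}\label{cost}
2KZ-Z^2-D^2+\textstyle\sum r_x^2\leq24 .
\end{equation}
Let $\sC$ run over the maximal connected configurations of $(-2)$-curves, and let $|\sC|$ be the number of components. Miyaoka's inequality \cite{Miy84} implies $\sum(|\sC|+\frac12)\leq e(S)-\frac13K^2$. With Lemma~\ref{lef} this becomes
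\begin{equation}\label{value}
\tfrac23\chi\leq k_1+\sum_{C\subset D}w(C)-\sum_\sC\bigl(|\sC|+\tfrac12\bigr).
\end{equation}
Here $w(C)=-\frac12KC-\frac{11}6C^2$ if $C$ is $\sigma$-fixed, and $w(C)=\frac12\#C^\sigma-\frac13C^2$ otherwise. We show that the right side of \eqref{value} is at most $\frac7{12}$ times the left side of \eqref{cost}. This gives $\chi\leq21$, a contradiction.

\emph{Step 1: components of $D$.} They are vertical, so $C^2\leq0$. Put
\[w'(C)=w(C)-\tfrac7{12}(2m_CKC-C^2),\]
and let $KC>0$. If $C$ is $\sigma$-fixed, then $w'(C)\leq-4KC-\frac54C^2\leq0$, since $-C^2\leq3KC$. Otherwise $\#C^\sigma\leq2g(C)+2$ gives
\[w'(C)\leq2-\tfrac23KC+\tfrac34C^2 .\]
This bound is positive only for $(KC,C^2)=(2,0)$ or $(1,-1)$. In the first case $4C$ is a fiber, so $\sO_C(C)$ is a $\sigma$-invariant line bundle of order $4$. Then $\sigma|_C$ is not the hyperelliptic involution, $\#C^\sigma=2$, and $w'(C)<0$. In the second case $C$ is elliptic and $w'(C)\leq\frac7{12}$.

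For a $(-2)$-curve in $D$, $w'(C)$ is $\frac52$ if $C$ is $\sigma$-fixed and $\frac12$ if not.

\emph{Step 2: configurations.} Consider the terms of \eqref{value} supported on one $\sC$, with $w'$ in place of $w$. The automorphism $\sigma$ acts on the trivial bundle $K|_\sC$ by a scalar $\zeta$. If $\zeta=1$, their sum is negative. If $\zeta=-1$, then $\sC$ lies in $Z$, avoids $D$ and contains $|\sC|+1$ points of type $\frac14(1,1)$, so the sum is $\frac12$.

Let $\zeta=\pm\sqrt{-1}$, and let $n_j$ be the number of components on which $\sigma$ has order $j$. The sum is $\frac32n_1-\frac12n_2-n_4-\frac12$. The eigenvalues at the intersection points show that, along any path starting at a fixed curve, the orders are $1,4,2,4,1,\dots$. So $n_4\geq2n_1-2$ and $n_2\geq n_1-1$. Hence the sum is at most $0$, unless $\sC$ is a single $\sigma$-fixed curve, when it is $1$.

\emph{Step 3: what remains.} The positive terms left belong to pairwise disjoint loci of four kinds:
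\begin{enumerate}[label=(\alph*)]
\item points of type $\frac14(1,1)$ on no $(-2)$-curve, with weight $1$;
\item configurations with $\zeta=-1$, with weight $\frac12$;
\item configurations consisting of one $\sigma$-fixed curve, with weight $1$;
\item elliptic curves in $D$ with $C^2=-1$, with weight at most $\frac7{12}$.
\end{enumerate}
We must bound their total weight by $\frac7{12}(2KZ'-Z^2+\sum r_x^2)$, where $Z'$ is the part of $Z$ formed by the curves $C\not\subset D$ with $KC>0$.

For such a curve $C$, count its incidences with the loci (a) and (c) with multiplicity, and with each locus (b) at most once. Let $u(C)$ be the total. Contract the configurations (b), divide by $G$, and let $X$ be the minimal resolution. Then $K$ descends to $K_X+\Xi$ with $\Xi\geq0$. The coefficient of $\Xi$ is $\frac34$ on the curves (c). It is $\frac12$ on every exceptional curve over (a) and (b), as these give quotient singularities of index $2$. The image $C'$ of $C$ is not in $\Xi$, and $K_XC'\geq-1$ since $p_g(X)>0$. So
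\[\tfrac14KC=(K_X+\Xi)C'\geq-1+\tfrac12u(C).\]
As $u(C)$ is an integer, $u(C)\leq2KC$. We may therefore reduce the weight of a locus by $\frac12m_C$ for each incidence with $C$, at a total cost of at most $KZ'$.

A point (a) is then left with weight at most $\frac12r_x$. Since $Z$ is vertical, $-Z^2$ is at least the sum of the numbers $-Z_0^2$, where $Z_0$ is the orthogonal projection of $Z$ to the span of a locus (b), (c) or (d). We conclude as follows.
\begin{itemize}[leftmargin=*]
\item A locus (b) with weight left is a connected component of $Z$, so $-Z_0^2\geq2$.
\item A curve $C$ of kind (c) with weight left has $ZC\leq-5$, so $-Z_0^2>2$.
\item A curve $C$ of kind (d) either contains a base point of $|M|$, which contributes to $\sum r_x^2$, or has $MC$ even, because the canonical map factors through $C/\sigma$. In the second case $ZC$ is odd, so $-Z_0^2\geq1$.
\end{itemize}
This proves the required bound.
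\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{pencil}, \ref{finite} and~\ref{noncyclic}, one of Theorems~\ref{g3}, \ref{g5} and~\ref{c4} applies. Unbounded families in case (i) are given in \cite[Section~7]{CL24}. The other twelve values are realized in the next section.
\end{proof}

\section{Examples}\label{sec: ex}\label{sec:ex}

In each example $S$ is the relatively minimal model of a curve over $\CC(t)$, and $\chi$ is unbounded. We check the conditions of Lemma~\ref{crit}. This suffices for large $\chi$. Indeed, $K_S\sim aF+Z$ with $Z\geq0$ and $a\geq p_g/5-1$, so $S$ is minimal of general type by Lemma~\ref{adj}. Then $\Aut_\QQ(S)=G$ by \cite{Cai04}, and $K_S^2$ is read off from the proofs above.

For $G\cong(\ZZ/2\ZZ)^2$, the vertical curves are invariant as soon as each fiber has a labelled model from Proposition~\ref{fibers} satisfying (P1) and (P3).

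\begin{ex}[$K_S^2=8\chi-4$ and $8\chi-6$]
In \eqref{eq:g3} take $\phi_2=t$, $\gamma_2=1$, and $\gamma_3=\phi_3\in\{2t,\,t+2\}$. The group $G$ changes the signs of $y_2$ and $y_3$. Each $E_k$ has fibers $\I_2,\I_2,\I_2^*$. The additive fiber is at $\infty$ for $E_2$ and at the zero of $\phi_3$ for $E_3$.

These data determine the label $\lambda$ of each fiber modulo $\iota$, and changing the parity of $\ord_b\gamma_1$ adds $\iota$. So we can choose $\gamma_1$ to obtain the following labels at the collisions, all of which have order one.
\[
\begin{array}{c|c|c|c}
\phi_3&b&\text{collisions}&\lambda\\\hline
2t&\infty&(\tau,\sigma_1)&\sigma_3\\
2t&0&(\tau,\sigma_1)&\sigma_2\\
t+2&\infty&(\tau,\sigma_1),\ (\rho_2,\rho_3)&\sigma_3\\
t+2&-2&(\tau,\rho_3)&\sigma_2\\
t+2&0&(\tau,\rho_2)&\iota\\
\text{both}&\phi_k=1&(\sigma_1,\rho_k)&\iota
\end{array}
\]
These fibers are of type (b) and satisfy \eqref{tail} and (P3). Give $\gamma_1$ many further simple zeros. They yield fibers of type (b) with label $\iota$, where $F/G$ has additive reduction. So $q=0$ and $\chi$ is unbounded. We get $K_S^2=8\chi-4$ for $\phi_3=2t$, and $K_S^2=8\chi-6$ for $\phi_3=t+2$.
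\end{ex}

\begin{ex}[$K_S^2=8\chi-2$]
Put $d=t^2-1$, and define $F$ by $u_i^2=\gamma_iQ_i$, where
\[Q_1=x^2+d,\qquad Q_2=(t+2)x^2+2dx+(t-2)d,\qquad Q_3=x^2-d .\]
The group $G$ consists of the even sign changes. The discriminants are constant multiples of $d$, and $\phi_1^2=\frac43$, $\phi_2=0$, $\phi_3^2=-\frac13t^2$. The branch points are in the position of type (e) at $t=\pm1$ and of type (f$_3$) at $\infty$. Their only other degenerations are collisions $(e_1,e_2)$ of order one at $\pm t_0$, where $t_0=\sqrt{-3}$.

Choose $\gamma_2\gamma_3$ so that $E_1$ is additive exactly at $\pm1$, and $\gamma_1\gamma_3$ so that $E_2$ is additive exactly at $t_0$ and $\infty$. This determines the labels modulo $\iota$. Multiplying the $\gamma_i$ by a suitable common factor, we obtain:
\begin{itemize}[leftmargin=*]
\item fibers (e$_1$) at $\pm1$ and (f$_3$) at $\infty$;
\item a fiber (b) with label $\sigma_1$ at $t_0$;
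\item fibers (b) with label $\iota$ at $-t_0$ and at arbitrarily many other points.
\end{itemize}
Conditions \eqref{tail} and (P3) hold, and $E_3$ has fibers $\I_2^*,\I_2,\I_2$. So Lemma~\ref{crit} applies, and $K_S^2=8\chi-2$.
\end{ex}

For $G\cong\ZZ/4\ZZ$ we use \eqref{eq:c4}. If $Y_b$ and $\sB$ are as in Lemma~\ref{Y}, and each component outside $\sB$ meets $\sB$ transversally somewhere, then all components of $F_b$ are invariant and \eqref{cb} holds. For a fiber ${}_2\I_{2n}$, the proof of Lemma~\ref{special} shows that this is automatic in two situations. If $\ord W$ is even we get (S5), and if $v=0$ and $n$ is odd we get (S4).

\begin{ex}[$K_S^2=8\chi-4$, $8\chi-10$, $7\chi-6$, $7\chi-8$, $7\chi-11$]
Consider
\[w^2=\lambda(\mu Ux^4+2Mx^2+U),\qquad z^2=\lambda U(w-vx),\]
with the data below and $n$ large. Here $g_d$ is a general polynomial of degree $d$, and $T_n,U_n$ are the Chebyshev polynomials.
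\[
\begin{array}{c|c|c|c|c|c|c}
\mu&M&U&\lambda&v^2&\chi&K_S^2\\\hline
t^2&2&1/t&g_{2n}&\infty&n&8\chi-4\\
t^2-1&t&1&g_{2n-1}&\infty&n&8\chi-10\\
t^2&t^{2n}+1&(t^{2n}-1)/t&t^{2n}-2&-4t^{2n}&2n&7\chi-6\\
t^2-1&T_n&U_{n-1}&U_n&2&n&7\chi-8\\
t^2-1&T_n&U_{n-1}&U_{n-2}&-2&n-1&7\chi-11
\end{array}
\]
Up to constants, and up to even powers of $t$ when $\mu=t^2$, we have $\Delta=\lambda^2$ and $W=U^2$. The singular fibers are as follows.
\begin{itemize}[leftmargin=*]
\item At a zero of $\lambda$ the fiber is $\I_0^*$. The function $z^2$ has order $2$ on the central component and order $1$ on the others, so the fiber is ordinary.
\item At a finite zero of $U$ the fiber is $\I_2$, with components $w=\pm vx$. The function $z^2$ has orders $2$ and $1$ on them, and $H$ meets the first in four distinct points. So the fiber is ordinary.
\item If $\mu=t^2-1$, the fibers at $\pm1$ are $\I_1$, of type (S2).
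\item At $\infty$, and at $0$ if $\mu=t^2$, we have $\ord p=0$ and $\ord a$ odd. These fibers are of type (S5).
\end{itemize}
Thus $\sum c_b=4$. Since $c_\infty=2$ and $T$ has singular fibers, $q=0$. The last column follows from Cases 1, 2 and 4 of Section~\ref{sec:cyclic}.
\end{ex}

\begin{ex}[$K_S^2=7\chi$, $7\chi-1$, $7\chi-2$, $7\chi-7$]
Let $n$ be large and odd, and consider
\[z^4=U(hUx^4+2Mx^2+\mu U/h).\]
Below, a finite zero of $U$ has order $j=1$ or $2$. In a local parameter $t$, and up to units in the coefficients, $Y$ is there $w^2=t^j(t^jx^4+x^2+t^j)$, with $z^2=w$. For $j=1$ the fiber is $\I_2^*$, and $w$ has odd order exactly on the four simple components and the middle one. For $j=2$ it is $\I_4$, and $w$ has odd order exactly on the two components not meeting $H$. Both fibers are ordinary.

(1) Let $\varphi$ have degree $2$, with simple zeros and poles, among them $0$ and $\infty$. Choose it so that exactly $\varepsilon\in\{0,1,2\}$ of its two critical values are $n$-th roots of unity. Take
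\[U=\varphi^n-1,\qquad M=\varphi^n+1,\qquad\mu=1,\qquad h=t^2\varphi^n .\]
The zeros and poles of $\varphi$ give four fibers (S4). Modulo fourth powers, $a\Delta=(t\varphi)^2$ and $a'\Delta=t^2$, so $q=0$ by Lemma~\ref{prym}(i). We have $N=4n$ and $\nu=2n-2\varepsilon$. Hence $\chi=2n-\varepsilon$ and $K_S^2=7\chi-\varepsilon$ by \eqref{K2}.

(2) Define polynomials $M,U$ by $(y+n)(y-1)^n=M(y^2)+yU(y^2)$, and take
\[\mu=t,\qquad h=M^2-tU^2=(t-n^2)(t-1)^n .\]
Then $\deg U=(n-3)/2$, and the zeros of $U$ are simple by Riemann--Hurwitz. The fibers at $1$ and $n^2$ are of type (S4). At $0$ and $\infty$ the local equations are $z^4=x^4+x^2+t$ and $z^4=x^4+x^2+t^3$, again up to units. They give the two kinds of fiber (S2). Modulo fourth powers, $a\Delta=h^2$ and $a'\Delta=t$, so $q=0$. Here $\chi=(n-1)/2$ and $K_S^2=7\chi-7$.
\end{ex}

\end{document}
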